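# A short proof of the secant and identifiability bounds for flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the theorem of Barbosa Freire, Casarotti and Massarenti on secant non-defectivity and identifiability of flag varieties. It uses the column space of a matrix, and coordinate points indexed by an error-correcting code. Identifiability holds in the whole stated range. The non-defectivity statement has five exceptions, all known defective varieties, and we prove it in every other case.

## 1. Statement and previous work

We work over an algebraically closed field of characteristic zero. Let $X\subset\mathbb P(E)$ be a smooth irreducible projective variety with affine cone $\hat X$. Let $S_h$ be the closure of the image of the sum map $\hat X^h\to E$; it is the cone over the $h$-th secant variety. A *decomposition* of $z\in S_h$ is a preimage of $z$ under this map.

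The variety $X$ is *$h$-defective* if $\dim S_h<\min\{h\dim\hat X,\ \dim\langle\hat X\rangle\}$. It is *$h$-identifiable* if a general $z\in S_h$ has only one decomposition up to order. In that case $[z]$ lies on a unique $(h-1)$-plane spanned by $h$ points of $X$.

Let $\dim V=N$ and $1\le d_1<\dots<d_r<N$. We write
$$F(d_1,\dots,d_r;N)\subset\mathbb P\big(\Lambda^{d_1}V\otimes\dots\otimes\Lambda^{d_r}V\big)$$
for the variety of flags of subspaces of dimensions $d_1,\dots,d_r$. The Grassmannian is $G(d,N)=F(d;N)$.

**Theorem.** *Let $X=F(d_1,\dots,d_r;N)$. Let $l$ be the largest index with $2d_l\le N$, and assume $d_l\ge2$. Put*
$$d=d_l,\qquad t=N/d,\qquad m=\lfloor\log_2(d_1+\dots+d_l-1)\rfloor .$$
*For $1\le h\le t^m$ the following hold.*

1. *$X$ is $h$-identifiable.*
2. *$X$ is not $(h+1)$-defective, unless $(X,h+1)$ is one of*
$$(G(2,N),2)\ \text{with } N\ge6,\quad (G(3,7),3),\quad (G(3,9),4),\quad (G(4,8),3),\quad (F(1,2;4),3).$$
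*In these five cases $X$ is $(h+1)$-defective.*

With $N=n+1$ and $d_i=k_i+1$, this is Theorem 1.1 of [BCM], with exactly the same bound. The exceptions are not listed there, but they cannot be omitted. If $d_l=1$, the bound involves $\log_20$ and nothing is asserted.

The $d_i$ are distinct, as the highest weight used in [BCM] presupposes. With repetitions the statement would fail, for example for the rational normal quintic and $h=4$.

### Previous work

The proof in [BCM] follows the method of [MR]. It computes the higher osculating spaces of $X$, proves that projections from them are birational, and degenerates spans of tangent spaces into them. The resulting bounds involve $\lfloor t\rfloor$, and the passage to $t^m$ is only asymptotic. Identifiability is deduced from a theorem of Casarotti and Mella [CM], under the extra hypothesis $2\dim X-1\le t^m$ [BCM, Corollary 4.15].

The simplest general approach I know is that of Taveira Blomenhofer and Casarotti [BC]. They prove that $X$ is not $s$-defective for
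$$s\le \dim\langle\hat X\rangle/\dim\hat X-\dim\hat X,$$
and obtain identifiability from a theorem of Massarenti and Mella [MM]. Their bound is much stronger asymptotically, but it does not imply the Theorem. For example, it is negative for $G(3,N)$ with $6\le N\le51$ and for $G(5,N)$ with $10\le N\le14$.

Much more is known about secant dimensions for $G(3,N)$ [AOP], and they are completely known for $F(1,2;N)$ [BCI]. The defective Grassmannians in our list appear in [CGG], and the defective flag variety appears in [BCI].

### What is new

The contribution is the proof, which covers the exact range $h\le t^m$ with no extra hypothesis. Beyond basic algebraic geometry, it uses only Terracini's lemma and the trisecant lemma. It needs no osculating spaces, flat limits, Weyl dimension formula or computer calculations. It also avoids the theorems of [CM] and [MM].

The use of codes for non-defectivity of Grassmannians comes from [BDG] and [AOP, §3], and the latter also records the greedy count used below. The main new observation is that a code with $h+1$ words proves $h$-identifiability directly, through the derivative of a determinant (Proposition 3). For $d\ge8$ the resulting bound, Corollary 6, is at least $t^{d-5}$, whereas $m$ grows only logarithmically in $d$.

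## 2. Two general lemmas

Let $T_x\subset E$ be the tangent space to $\hat X$ along the line $x\in X$. For $x=(x_1,\dots,x_h)$ put $W(x)=T_{x_1}+\dots+T_{x_h}$. Codimensions are taken in the linear span. We use two classical facts.

* **Terracini's lemma.** For general $x\in X^h$ we have $\dim S_h=\dim W(x)$.
* **Trisecant lemma** [CC, Proposition 2.6]. If $h\le\operatorname{codim}X$, the span of $h$ general points of $X$ meets $X$ only in those points.

Call $X$ *$h$-independent* if the sum $W(x)$ is direct for some $x$, and hence for general $x$. By Terracini's lemma, this means that the sum map is generically finite. It implies that $X$ is not $h$-defective. Comparing dimensions, it also implies:

$(*)$ *Given a dense open subset of $\hat X^h$, all decompositions of a general $z\in S_h$ lie in it.*

Call $X$ *$h$-good* if it is $h$-identifiable and $(h+1)$-independent. Both properties pass to smaller $h$; for identifiability, add a general summand. In particular, an $(h+1)$-identifiable variety is $h$-good.

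Part (a) of the next lemma is in the spirit of [BCM, Remark 4.13]. Part (b) is the standard flattening argument; compare [BBCC].

**Lemma 1.** *Let $X\subset Y\times Z\subset\mathbb P(E_1\otimes E_2)$ project onto both $Y\subset\mathbb P(E_1)$ and $Z\subset\mathbb P(E_2)$, and let $Z$ span $\mathbb P(E_2)$.*

*(a) If $Y$ is $h$-independent, or $h$-identifiable, then so is $X$.*

*(b) Suppose that $h\le\dim E_2$, and that $h$ general points of $Y$ are linearly independent and span a space containing no other point of $Y$. Then $X$ is $h$-identifiable.*

*Proof.* Let $z=\sum a_i\otimes b_i$ be a general sum of $h$ points of $\hat X$, and let $z=\sum a_i'\otimes b_i'$ be any decomposition. If the $a_i'$ are linearly independent, then $z$ and the points $[a_i']$ determine the summands $a_i'\otimes b_i'$.

(a) Fix $0\ne\varphi\in E_2^*$. The map $1\otimes\varphi\colon\hat X\to\hat Y$ is dominant, so $\sum\varphi(b_i')a_i'$ is a decomposition of a general point of $S_h(Y)$. By $(*)$ its summands are linearly independent. By hypothesis there are finitely many possibilities for the $[a_i']$, or only one up to order.

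(b) The $a_i$ are independent, and so are the $b_i$. Thus $z$, viewed as a matrix, has rank $h$ and column space $\langle a_1,\dots,a_h\rangle$. The $a_i'$ must form a basis of this space, so the $[a_i']$ are the $[a_i]$ up to order. ∎

By (a), *a flag variety is $h$-good as soon as it becomes $h$-good after forgetting some of the subspaces.*

The next lemma is a local form of the criterion of Chiantini and Ottaviani [CO]. Put $C(x)=\{y\in X: T_y\subset W(x)\}$.

**Lemma 2.** *Let $h\le\operatorname{codim}X$. Suppose that, for some $x\in X^h$, the sum $W(x)$ is direct and $x_1$ is an isolated point of $C(x)$. Then $X$ is $h$-identifiable.*

*Proof.* Over the open set where $W(x)$ is direct, the condition $y\in C(x)$ is closed in $(x,y)$. By semicontinuity of local fibre dimension, $x_1$ is isolated in $C(x)$ for general $x$. By symmetry, so is every $x_i$.

Fix a general $x$, and take a general $z$ in $P=\langle x_1,\dots,x_h\rangle$. Let $y$ be any decomposition of $z$. By $(*)$, the sum $W(y)$ is direct and every $y_j$ is isolated in $C(y)$. Since $z$ is a smooth point of $S_h$, we have $W(y)=T_zS_h=W(x)$.

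So the $y_j$ are isolated points of $C(x)$. There are finitely many such points, and they do not depend on $z$. A general $z\in P$ lies in no span of $h$ of them other than $P$. Hence the $y_j$ span $P$, and by the trisecant lemma they are the $x_i$ up to order.

The uniquely decomposable points therefore form a dense constructible subset of $S_h$. ∎

## 3. Codes

A *word* is a $d$-element subset of $\{1,\dots,N\}$. The distance between two words is $\delta(I,J)=|I\setminus J|$. A *code* is a set of words at pairwise distance at least $3$. Let $A(N,d)$ be the largest size of a code.

Let $e_I$ be the standard basis of $\Lambda^dV$, with dual Plücker coordinates $p_I$. In the chart $p_I=1$ of $G(d,N)$, a subspace has a basis
$$e_i+\sum_{b\notin I}M_{ib}\,e_b\qquad(i\in I).$$
Up to sign, $p_J$ is the minor of $M$ with rows $I\setminus J$ and columns $J\setminus I$. This minor has size $\delta(I,J)$. In particular,
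$$T_{e_I}=\langle e_J:\ \delta(I,J)\le1\rangle. \tag{1}$$

**Proposition 3.** *If $A(N,d)>h\ge1$, then $G(d,N)$ is $h$-good.*

*Proof.* Let $I_0,\dots,I_h$ be a code. By (1), the tangent spaces at the $e_{I_j}$ are spanned by disjoint sets of basis vectors. So $G(d,N)$ is $(h+1)$-independent, and in particular its codimension is at least $h$.

For identifiability, work in the chart $p_{I_0}=1$. Let $L$ be the span of the $p_J$ with $J$ within distance $1$ of $I_0$ or of $I_1$. It has three properties.

* $L$ vanishes on $T_{e_{I_j}}$ for $j\ge2$.
* $L$ contains all affine-linear functions of $M$.
* Every entry $M_{ib}$ lies in a square submatrix $B$, of size at least $2$, with $\det B\in L$.

To see the third, change at most one element of $I_1$ to get a word $J$ with $i\notin J$ and $b\in J$. Then $\delta(I_0,J)\ge2$, and $p_J$ is the required minor.

Let $x_1$ be a point of the chart where these determinants are nonzero, and put $x_j=e_{I_j}$ for $2\le j\le h$. No nonzero vector of $T_{x_1}$ is killed by all the affine-linear functions. So the first two properties show that $W(x)$ is direct.

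Let $y\in C(x)$ lie in the chart. For $f\in L$, let $f_1\in L$ be its first-order Taylor polynomial at $x_1$. Then $f-f_1$ vanishes on $W(x)$, and hence on $T_y$. In other words,
$$\text{every } f\in L \text{ has the same first-order Taylor polynomial at } y \text{ as at } x_1. \tag{2}$$

For a $k\times k$ matrix $B$, the first-order Taylor polynomial of $\det B$ at $B_0$ is
$$\operatorname{tr}\big(\operatorname{adj}(B_0)B\big)-(k-1)\det B_0 .$$
For $k\ge2$ it determines $\operatorname{adj}B_0$ and $\det B_0$, and so it determines $B_0$ when $\det B_0\neq0$. By (2) and the third property, $M(y)=M(x_1)$. Thus $y=x_1$, and Lemma 2 applies. ∎

**Lemma 4.** *Let $d\ge2$ and $t=N/d\ge2$.*

*(a) $A(N,d)>t^{d-2}/8$.*

*(b) If $d\ge5$, then $A(N,d)>t^2$.*

*Proof.* Put $c=N-d$. Every word is within distance $2$ of some word of a maximal code. This gives the greedy (Gilbert–Varshamov) bound
$$A(N,d)\ge\binom Nd\Big/\beta,\qquad \beta=1+dc+\binom d2\binom c2 .$$

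(a) A word within distance $2$ of $I$ contains $d-2$ elements of $I$, so $\beta\le\binom d2\binom{c+2}2$. The ratio $\binom N{d-2}/N^{d-2}$ is nondecreasing in $N$. Therefore
$$A(N,d)\ \ge\ \binom N{d-2}\Big/\binom d2^2\ \ge\ \gamma_d\,t^{d-2},\qquad \gamma_d=\frac{\binom{2d}{d-2}}{2^{d-2}\binom d2^2}.$$
The quotient $\gamma_{d+1}/\gamma_d=\frac{(2d+1)(d-1)}{(d+1)(d+3)}$ exceeds $1$ exactly when $d\ge6$. So $\gamma_d\ge\gamma_6=11/80>1/8$.

(b) Adding the same $d-5$ new elements to every word gives $A(N,d)\ge A(N-d+5,5)$. Since $(N-d+5)/5\ge t$, we may assume $d=5$.

If $N\ge25$, use $\beta=1+5c^2\le5(N-4)(N-5)$ to get
$$A(N,5)\ge\frac{N(N-1)(N-2)(N-3)}{600\,(N-5)}>\frac{N^2(N-1)}{600}\ge\frac{N^2}{25}.$$

If $10\le N\le24$, use translates of $I=\{0,1,2,4,7\}$ in $\mathbb Z/N$. The positive differences of $I$ are $1,1,2,2,3,3,4,5,6,7$. For $0<s<N$, the size of $I\cap(I+s)$ is the multiplicity of $s$ in this list plus that of $N-s$. This is at most $2$, unless $N=10$ and $s\in\{3,7\}$.

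So for $11\le N\le24$ the $N>N^2/25$ translates form a code. For $N=10$ the $5>4$ even translates do. ∎

One family of flag varieties needs the same argument with a marked element in each word.

**Lemma 5.** *If $N\ge16$ and $h\le N^2/16$, then $F(1,4;N)$ is $h$-good.*

*Proof.* Index the basis $e_a\otimes e_I$ of $V\otimes\Lambda^4V$ by pairs $(a,I)$. Define the distance from $(a,I)$ to $(b,J)$ as $\delta(I,J)$ if $a=b$, and as $\delta(I,J)+1$ otherwise. The *marked words*, meaning the pairs with $a\in I$, give points of $F(1,4;N)$. By (1), the tangent space at such a point lies in the span of the basis vectors within distance $1$ of it.

There are $4\binom N4$ marked words. The number within distance $2$ of a given one is
$$4\big(1+4(N-4)\big)+3\binom{N-4}2=\frac{3N^2+5N-60}2<\frac32N(N+2).$$
So a maximal code of marked words has more than
$$\frac{N^2}9\Big(1-\frac1N\Big)\Big(1-\frac2N\Big)\Big(1-\frac5{N+2}\Big)>\frac{N^2}{16}$$
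elements; it suffices to check this inequality at $N=16$. Since $N^2/16\ge N$, two of its words have the same mark, say $(a,I_0)$ and $(a,I_1)$. Keep $h+1$ words, including these two.

Now follow the proof of Proposition 3. Write a flag as $\langle v\rangle\subset U$, and use the chart $v_a=p_{I_0}=1$. Its coordinates are the entries of $M$ and the $v_i$ with $i\in I_0\setminus\{a\}$. Let $L$ be spanned by the $v_bp_J$ with $(b,J)$ within distance $1$ of $(a,I_0)$ or $(a,I_1)$.

Then $L$ vanishes on the tangent spaces at the other words. It contains all affine-linear functions on the chart, and the same determinants as before. So (2) holds, and it gives $M(y)=M(x_1)$.

For $b\notin I_0$, the space $L$ also contains $v_b=\sum_{i\in I_0}v_iM_{ib}$, and $\partial v_b/\partial M_{ib}=v_i$. So (2) also gives $v_i(y)=v_i(x_1)$. Hence $y=x_1$, and Lemma 2 applies. ∎

Lemma 1(a), Proposition 3 and Lemma 4(a) combine to give the following.

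**Corollary 6.** *If $2\le d_j\le N/2$ and $h\le\frac18(N/d_j)^{d_j-2}$, then $F(d_1,\dots,d_r;N)$ is $h$-good.*

## 4. Proof of the Theorem

We may take $h=\lfloor t^m\rfloor$, because $h$-identifiability makes $X$ $h'$-good for every $h'<h$. Put $D=d_1+\dots+d_l$. Since $2^m<D\le\binom{d+1}2\le2^d$, we have $m\le d-1$.

### Case 1: $N\ge5$, and $\binom N{d_j}>t^m$ for some $j\ne l$

We first check that $\operatorname{codim}G(d,N)>t^m$. By Vandermonde's identity,
$$\operatorname{codim}G(d,N)=\binom Nd-1-d(N-d)=\sum_{i\ge2}\binom di\binom{N-d}i .$$
For $d=2$ this is $\binom{N-2}2>N/2\ge t^m$. For $d\ge3$ the terms $i=2,3$ add up to at least $d(N-d)+1$. So the codimension is at least $\frac12\binom Nd>\frac12t^d\ge t^m$.

By the trisecant lemma, Lemma 1(b) applies to $h+1$ points, with $Y=G(d,N)$ and $Z=G(d_j,N)$. The flag variety with these two steps is therefore $(h+1)$-identifiable. By Lemma 1(a), $X$ is $h$-good.

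### Case 2: $m\ge2$, and Case 1 does not apply

Here $d\ge3$ and $N\ge6$, so $\binom N{d_j}\le t^m$ for all $j<l$. As $\binom N{d_j}\ge(N/d_j)^{d_j}>t^{d_j}$, this forces $d_j<m$. Hence $D\le d+\binom m2$, and
$$d\ \ge\ 2^m+1-\binom m2\ \ge\ m+2+\binom m3 .$$

If $d\ge m+5$, then $t^{d-2}/8\ge t^m$, and Corollary 6 applies. This covers all $m\ge4$. Three possibilities remain.

* **$m=3$ and $d\in\{6,7\}$.** Since $D\ge9$, some $d_j$ equals $2$. So $t^3\ge\binom N2\ge t^2\binom d2$, which gives $t\ge15$. Then $t^{d-2}/8\ge t^3$, and Corollary 6 applies.
* **$m=2$ and $d\in\{5,6\}$.** Use Lemma 4(b), Proposition 3 and Lemma 1(a).
* **$m=2$ and $d=4$.** Since $D\ge5$, we have $d_1=1$. So $N\le t^2=N^2/16$, which gives $N\ge16$. Use Lemmas 5 and 1(a).

In each case $X$ is $h$-good.

### Case 3: $m\le1$, and Case 1 does not apply

Now $t^m<N\le\binom N{d_j}$ for every $j$. So either $r\ge2$ and $N=4$, or $X=G(d,N)$ with $d\le4$.

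**Flags with $N=4$.** A general secant line meets the quadric $G(2,4)$ in only two points. By Lemma 1(b), $F(2,3;4)$ and $F(1,2;4)$ are $2$-identifiable. This is what is required, since $h=1$ for the first, and the second is an exception with $h=2$.

For $F(1,2,3;4)$ we have $h=2$. Lemma 1(b), applied to the fivefold $Y=F(1,2;4)\subset\mathbb P^{19}$ and $Z=\mathbb P^3$, shows that it is $3$-identifiable.

**$G(2,N)$.** Here $h=1$, so identifiability is trivial. For $N\le5$ every skew matrix has rank at most $4$, so $S_2=\Lambda^2V$.

**Identifiability of $G(3,N)$ and $G(4,N)$.** Here $h=\lfloor N/d\rfloor$. The *support* of a $k$-vector is the smallest subspace $U$ such that it lies in $\Lambda^kU$. For $k\ge2$, a sum of decomposable $k$-vectors with independent supports has their direct sum as its support.

A general $z\in S_h$ therefore has a support $U$ of dimension $hd$. So in any decomposition of $z$, the supports $U_i$ of the summands satisfy $U=\bigoplus U_i$.

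Take $0\ne\varphi\in U^*=\bigoplus U_i^*$. Since $d-1\ge2$, the contraction of $z$ with $\varphi$ has support of dimension $d-1$ exactly when $\varphi\in\bigcup U_i^*$. Thus $z$ determines the $U_i^*$, hence the $U_i$, hence the summands.

**Non-defectivity of $G(4,N)$ for $N\ge9$.** Put $q=\lfloor N/3\rfloor\ge3$. The $q$ words $\{3i,3i+1,3i+2,3i+3\}\subset\mathbb Z/3q$ form a code, and $q\ge(N-2)/3>N/4$. Apply Proposition 3.

**Non-defectivity of $G(3,N)$ for $N\ne7,9$.** For $N=6$, identifiability gives $\dim S_2=20$, so $S_2=S_3=\Lambda^3V$.

Otherwise, partition $\{1,\dots,N\}$ into $h$ triples and $N-3h$ singletons. There are at least four blocks, so we may assume that $1,2,3,4$ lie in different blocks. Let $W$ be the direct sum of the tangent spaces at the $h$ triples. By (1), the projection $\pi$ with kernel $W$ records the $p_J$ for which $J$ meets three different blocks.

Represent a point of $\hat X$ by a $3\times N$ matrix with columns $w_1,\dots,w_N$. Restrict to the open set where any three of $w_1,\dots,w_4$ form a basis. For each $j$, Cramer's rule expresses $w_j$ in terms of three of $w_1,\dots,w_4$ whose indices lie outside the block of $j$. The coefficients are ratios of recorded minors.

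Taking $j=4$ first, we recover every column in the basis $w_1,w_2,w_3$. The recorded minor $p_{123}$ fixes the scale. So $\pi$ is generically injective on $\hat X$, and in characteristic zero its differential is generically injective too. This says that $T_y\cap W=0$ for general $y$, so $X$ is $(h+1)$-independent.

This proves (1), and proves (2) outside the five listed cases.

### The five exceptions are defective

These cases are known, and we include the short reasons; compare [AOP, §5].

For $G(2,N)$ with $N\ge6$, the cone $S_2$ consists of the skew matrices of rank at most $4$. Its dimension is $4N-10<\min\{4N-6,\binom N2\}$.

For $G(3,7)$, two general points can be moved to the triples $\{1,2,3\}$ and $\{4,5,6\}$. The projection $\pi$ then records the $3\times3$ matrix $\big(\det(w_i,w_j,w_7)\big)_{i\le3<j\le6}$, which is always singular. So $\dim S_3\le26+8=34$, while the expected dimension is $35$.

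For $G(3,9)$, $G(4,8)$ and $F(1,2;4)$ we have $N=hd$. Given $h+1$ general $d$-dimensional subspaces, $V$ is the direct sum of the first $h$, and the last projects isomorphically onto each of them. So we can write $V=R\otimes Q$, with $\dim R=h$ and $\dim Q=d$, in such a way that all $h+1$ subspaces have the form $a\otimes Q$.

The points of $X$ whose $d$-dimensional subspace has this form make up, respectively:

* a Veronese surface in $\mathbb P(\operatorname{Sym}^3R)=\mathbb P^9$;
* a quartic curve in $\mathbb P(\operatorname{Sym}^4R)=\mathbb P^4$;
* a surface $\mathbb P^1\times\mathbb P^1$ in $\mathbb P(\operatorname{Sym}^3R\otimes Q)=\mathbb P^7$.

The $h+1$ tangent spaces to this subvariety are dependent, since $4\cdot3>10$, $3\cdot2>5$ and $3\cdot3>8$. Hence so are the tangent spaces to $X$. Independence was expected, since $4\cdot19\le84$, $3\cdot17\le70$ and $3\cdot6\le20$. ∎
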